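\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Och}{\Omega^{ch}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chiral de Rham complex and Hurwitz spaces]{Conformal blocks of the chiral de Rham complex on modular curves and Hurwitz spaces}
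\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torsion-free lattice $\Gamma\subset PSL(2,\mathbb R)$, we study the conformal blocks, in all genera, of the vertex operator algebra $\Och(\HH,\Gamma)$ of invariant sections of the chiral de Rham complex. We show that they detect every non-constant holomorphic map to the quotient curve. When $\Gamma$ is cocompact, the sheaf of vacuum coinvariants on $\mathcal M_g$ has a canonical direct summand isomorphic to the $\cD$-module direct image of the structure sheaf of the Hurwitz space. When $\Gamma$ has cusps, we attach modules to the cusps and prove that their sheaf of coinvariants on $\mathcal M_{g,n}$ is exactly such a direct image. In both cases the topological string measure becomes the fundamental class of the Hurwitz space. As applications, we recover the Hecke operators in weight two from conformal blocks and characterize arithmetic groups by the unboundedness of multiplicities.
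\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold a sheaf of vertex algebras $\Och$, the chiral de Rham complex. Its global sections have been studied for projective spaces \cite{MS} and for compact Ricci-flat K\"ahler manifolds \cite{S,LS}. For a congruence subgroup $\Gamma$, Dai \cite{D} introduced the algebra $\Och(\HH,\Gamma)$ of invariant sections on the upper half plane that are holomorphic at the cusps. He described a basis in terms of modular forms and the products in terms of Rankin--Cohen brackets. Dai and Song \cite{DS} treated poles at the cusps, and Song and Xie \cite{SX} computed the global sections on compact curves of genus at least two.

In physics $\Och$ describes the perturbative part of the half-twisted sigma model, that is, the expansion around constant maps \cite{K,W}. The non-constant holomorphic maps, or instantons, are usually added to it as corrections \cite{FL,FLN}. In this paper we prove that for a hyperbolic curve the vertex algebra of global sections already contains all instantons, each with multiplicity one. They appear in its conformal blocks.

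Let $\Gamma\subset PSL(2,\mathbb R)$ be a torsion-free lattice, $X$ the compactification of $Y=\Gamma\backslash\HH$, and $D=X\setminus Y$ the set of cusps. Put $V=\Och(\HH,\Gamma)$. This algebra has central charge $0$, so its coinvariants form $\cD$-modules on the moduli of curves \cite{FB,DGT}. Conformal blocks are the functionals on coinvariants. We will see that the modular forms of weight two give commuting \emph{period operators} on these $\cD$-modules.

\begin{theorem}\label{thm1}
Assume that $\Gamma$ is cocompact and $g\geq2$. Let $\V$ be the sheaf of vacuum coinvariants of $V$ on $\mathcal M_g$. Let $\pi:H\to\mathcal M_g$ be the space of all non-constant maps from smooth curves of genus $g$ to $X$. There is a canonical isomorphism of $\cD$-modules
\begin{equation}
\V\cong\V^0\oplus\pi_+\cO_H ,
\end{equation}
where $\V^0$ is the part on which all period operators are locally nilpotent.
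\end{theorem}

For a cusp $p$ and an integer $e\geq1$, we construct a weak $V$-module $M_{p,e}$ by substituting $q=z^eu(z)$ in $q$-expansions.

\begin{theorem}\label{thm2}
Assume that $\Gamma$ has cusps, $n\geq1$ and $2g-2+n>0$. Let $\V$ be the sheaf of coinvariants of $M_{p_1,e_1},\dots,M_{p_n,e_n}$ on $\mathcal M_{g,n}$. Let $\pi:H\to\mathcal M_{g,n}$ be the space of maps $f:(\Sigma,x_1,\dots,x_n)\to X$ with $f(x_i)=p_i$ and $f^*D=\sum e_ix_i$. There is a canonical isomorphism of $\cD$-modules
\begin{equation}
\V\cong\pi_+\cO_H .
\end{equation}
\end{theorem}

\noindent\emph{Remark.} Both statements are understood on \'etale charts, as in Section \ref{sec2.3}. The isomorphisms send the differential form obtained by inserting the odd field $G$ of the topological structure to the fundamental class of $H$. The map $\pi$ is an immersion of codimension $g-1+\deg f\cdot\deg\Omega^1_X(D)$. When this number is positive, all fibres of $\pi_+\cO_H$ vanish, so these blocks are visible only when the curve varies. For $\Gamma=\Gamma(N)$ with $N\geq3$, the space $H$ parametrizes elliptic surfaces with level structure and prescribed singular fibres.

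\begin{cor}\label{cor1}
Let $\Lambda$ be a torsion-free lattice which is cocompact if and only if $\Gamma$ is. Let $E(\Lambda)$ be the space of sections of the summand $\pi_+\cO_H$ of $\V$ killed by the maximal ideal of the point $\Lambda\backslash\HH$, summed over all labels $(p_i,e_i)$.
\begin{enumerate}
\item $E(\Lambda)$ has a basis indexed by the cosets $\Gamma\gamma$ with $\gamma\Lambda\gamma^{-1}\subset\Gamma$. On the vector indexed by $\Gamma\gamma$, the period operators of $F\in M_2(\Gamma)$ act by the periods of $F|_2\gamma$.
\item $\Gamma$ is arithmetic if and only if $\dim E(\Lambda)$ is unbounded as $\Lambda$ varies.
\end{enumerate}
\end{cor}

The closest earlier results are the following. Beilinson and Drinfeld \cite[\S\S4.6, 4.8]{BD} relate the chiral homology of commutative algebras, and of chiral differential operators on smooth affine $\cD$-schemes, to spaces of horizontal sections. For an affine target and a compact source these sections are constant maps. Frenkel and Losev \cite{FL} proposed to describe instantons of toric targets by inserting ``holomortex'' operators in a free field theory. We use their idea in Section \ref{sec5}, in the form of the screening operator of Borisov \cite{B}. The interpretation of modules as $\cD$-modules on loop spaces is due to Kapranov and Vasserot \cite{KV}. Our new ingredient is positivity: there are enough jet differentials, in the sense of Green and Griffiths \cite{GG}, for $V$ to generate the sheaf $\gr\Och$ at every non-constant jet. For recent work on the coinvariants of other vertex algebras that are not $C_2$-cofinite, see \cite{AEL,SYZ}.

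We do not compute the summand $\V^0$, which belongs to the constant maps. Groups with elliptic elements and nodal source curves are not treated.

Section \ref{sec2} recalls the necessary definitions and constructs the modules $M_{p,e}$. Section \ref{sec3} bounds the graded coinvariants. In Section \ref{sec4} we introduce the period operators and map $\pi_+\cO_H$ onto a summand of $\V$. Section \ref{sec5} proves that this map is injective, and Section \ref{sec6} contains the applications.

\section{Recollections}\label{sec2}

Vertex algebras are superalgebras, and modules are weak modules. The translation operator is denoted by $T$. We put $\Omega=\Omega^1_X(D)$ and $\cT=\Omega^{-1}$. The line bundle $\Omega$ is ample.

\subsection{Chiral de Rham Complex}

Let $U\subset X$ be an affine open set on which $\Omega$ has a generator $\alpha$, with dual vector field $\xi$. The vertex algebra
\[
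\Och(U)=\C[a_{-k},j_{-k}]_{k\geq1}\otimes\textstyle\bigwedge[\psi_{-k},\phi_{1-k}]_{k\geq1}\otimes\cO(U)
\]
is generated by even fields $a,j$, odd fields $\psi,\phi$, and fields $h(z)$ depending linearly and multiplicatively on $h\in\cO(U)$. The relations are $Th=(\xi h)j$ and
\begin{equation}\label{ope}
a(z)h(w)\sim\frac{(\xi h)(w)}{z-w},\qquad a(z)j(w)\sim\frac1{(z-w)^2},\qquad\psi(z)\phi(w)\sim\frac1{z-w},
\end{equation}
all other products of generators being regular. If $\xi'=h\xi$ is another frame, then
\begin{equation}\label{frame}
j'=h^{-1}j,\qquad\phi'=h^{-1}\phi,\qquad\psi'=h\psi,\qquad a'=a_{-1}h+(\xi h)\phi_0\psi_{-1}.
\end{equation}
These algebras glue to a sheaf $\Och$ on $X$. When $\alpha=dy$ we have $j=Ty$, and we write the other generators as $a^y,\phi^y,\psi^y$. Thus on $Y$ we obtain the sheaf of \cite{MSV}. The same definition applies to $\C[[t]]$ and $\C((t))$ with $\alpha=dt$.

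At a cusp we may take $\alpha=d\tau$, which is proportional to $dq/q$. The analytic global sections are therefore the invariant sections on $\HH$ that are holomorphic at the cusps in the sense of \cite{D}. Each weight space of $\Och$ has a finite filtration with vector bundles as quotients, so GAGA gives
\[
V=\Och(\HH,\Gamma)=H^0(X,\Och).
\]

We recall the following from \cite{MSV}. The odd derivation given by
\[
dh=(\xi h)\phi,\qquad dj=T\phi,\qquad d\psi=a,\qquad d\phi=da=0
\]
and the element $G=\psi_{-1}j$ do not depend on the frame. The element $L=dG$ is a Virasoro element of central charge $0$. The generators above and $G$ are primary, and the modes of $G$ anticommute.

\subsection{Winding Modules}

Let $\cF=\Och(\C[u^{\pm1}])$, which is a simple vertex algebra. Let $\cF((z))$ be the space of Laurent series whose coefficients lie in $\cF$ and have bounded conformal weight. It is a completed tensor product of $\cF$ with the commutative vertex algebra $(\C((z)),\partial_z)$. It acts on $\cF$, the field of $\sum v_kz^k$ being $\sum z^kY(v_k,z)$.

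Let $t$ be a formal parameter at any point $p\in X$, and let $e\geq1$. The substitution
\begin{equation}\label{wind}
h(t)\mapsto h(z^eu),\qquad\phi^t\mapsto z^e\phi^u,\qquad\psi^t\mapsto z^{-e}\psi^u,\qquad a^t\mapsto z^{-e}a^u
\end{equation}
preserves the defining relations. It gives a homomorphism $\Och(\C((t)))\to\cF((z))$ commuting with $d$. We denote the resulting module $\cF$ by $M_{p,e}$. It is a module over $\Och(U)$ for every non-empty open set $U\subset X$.

\begin{lemma}\label{indep}
Up to a unique isomorphism preserving the vector $1$, the module $M_{p,e}$ does not depend on $t$.
\end{lemma}

\noindent{\it Proof:} Let $t'$ be another parameter. The images of $t',\phi^{t'},\psi^{t'},a^{t'}=d\psi^{t'}$, multiplied by $z^{-e},z^{-e},z^e,z^e$ respectively, lie in $\cF[[z]]$, and the first is invertible there. They satisfy the relations of $\cF$. Hence they define a second action of $\cF$ on $M_{p,e}$, in which all fields are regular on $1$. This gives a map preserving $1$ from the module defined by $t'$ to the module defined by $t$. It is linear over $\Och(\C[t'^{\pm1}])$, and by continuity over $\Och(\C((t')))$. Both modules are simple, so it is an isomorphism.\qed

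\medskip
On $M_{p,1}$ we put $T=T^u+(a^u_{-1}u+\phi^u_0\psi^u_{-1})_{(-1)}$, where $T^u$ is the translation operator of $\cF$. The identity $[T,Y(v,z)]=\partial_zY(v,z)$ holds for the fields (\ref{wind}), hence for all $v$. The odd vector $\eta=u\psi^u\in M_{p,1}$ is the screening current of \cite{B,FL}.

\begin{lemma}\label{screen}
For every $v\in\Och(\C[[t]])$ we have $\sum_{k\geq0}\frac{(-T)^k}{k!}v_{(k)}\eta=0$.
\end{lemma}

\noindent{\it Proof:} By skew-symmetry, the sum is $\pm\eta_{(0)}v$ in the square-zero extension of $\Och(\C[[t]])$ by $M_{p,1}$. Since $\eta_{(0)}$ is a derivation, it suffices to consider generators. The fields of $h\in\C[[t]]$, $\phi^t$ and $\psi^t$ are regular on $\eta$. For $v=a^t$ the only non-zero terms come from
\[
v_{(0)}\eta=a^u_{-1}u\psi^u,\qquad v_{(1)}\eta=\psi^u .
\]
They cancel, because $T\psi^u=\psi^u_{-2}+a^u_{-1}u\psi^u-\psi^u_{-2}$.\qed

\subsection{Coinvariants}\label{sec2.3}

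Let $\cC\to S$ be a family of smooth projective curves over a smooth affine variety, with disjoint sections $x_1,\dots,x_n$ and formal coordinates $z_i$. Put $\cC^\circ=\cC\setminus\bigcup x_i$, and let $\omega$ be the relative canonical bundle. We treat two cases together.
\begin{enumerate}
\item[(I)] $D=\emptyset$, $n=1$, $M_1=V$, and $S\to\mathcal M_g$ is \'etale.
\item[(II)] $D\neq\emptyset$, $M_i=M_{p_i,e_i}$ with $p_i\in D$, and $S\to\mathcal M_{g,n}$ is \'etale.
\end{enumerate}
Set $M=\cO(S)\otimes M_1\otimes\dots\otimes M_n$ and $\one=1\otimes\dots\otimes1$. For a tuple $h=(h_i)$ of Laurent series, let $v[h]$ be the sum of the operators $\Res_z h_i(z)Y(v,z)$ on the factors $M_i$.

Let $\mathcal V$ be the vertex algebra bundle of $V$ on $\cC$. In the coordinates $z_i$, the space $\fL=\Gamma(\cC^\circ,\mathcal V\otimes\omega)$ acts on $M$ by residues. It contains $v[h]$ whenever $v$ is primary of weight $k$ and $h\in\Gamma(\cC^\circ,\omega^{1-k})$. The coinvariants are
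\[
\V=M/\fL M .
\]
They commute with base change. Given a vector field $\theta$ on $S$, choose a lift $\tilde\theta$ to $\cC^\circ$ and put $\nu=(\tilde\theta(z_i)\partial_{z_i})$. Then
\begin{equation}\label{conn}
\nabla_\theta=\theta-L[\nu]
\end{equation}
makes $\V$ a $\cD_S$-module \cite[Chapter 17]{FB}, and $\nu$ represents the Kodaira--Spencer class of $\theta$.

We will often use the residue theorem in its strong form. For a line bundle $\mathcal E$ on $\cC$, the spaces $\Gamma(\cC^\circ,\mathcal E)$ and $\Gamma(\cC^\circ,\mathcal E^{-1}\otimes\omega)$ are each other's annihilators among tuples of Laurent series. This remains true after any base change.

The next lemma is the usual reduction to generating fields (compare \cite[\S9.3]{FB}).

\begin{lemma}\label{gen}
Let $W$ be a $\mathbb Z_{\geq0}$-graded conformal vertex algebra generated by primary fields, and let $M$ be formed from $W$-modules. If an $\cO(S)$-linear map $\Phi$ on $M$ kills the images of the global operators $v[h]$ of the generators, then it factors through the coinvariants of $W$.
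\end{lemma}

\noindent{\it Proof:} Let $\mathcal W_0$ be the largest $\cO(\cC^\circ)$-submodule of $\Gamma(\cC^\circ,\mathcal W\otimes\omega)$ that maps $M$ into $\ker\Phi$. Take $v,v'\in\mathcal W_0$ and a function $h$ on $\cC^\circ\times_S\cC^\circ$ with poles on the diagonal. The section $\Res_{z=w}h(z,w)Y(v,z-w)v'$ is independent of the local coordinate \cite[Chapter 19]{FB}. By the Borcherds identity it acts as
\[
\sum_{i,k}\Res_{z_i}\Res_{w_k}\big(h\,v(z_i)v'(w_k)\mp h\,v'(w_k)v(z_i)\big).
\]
Here $h$ is expanded in $w_k$ in the first term and in $z_i$ in the second, in both cases with coefficients in $\cO(\cC^\circ)$. The summands with $i\neq k$ are zero. After summation, the left factor of each term is an element of $\mathcal W_0$. So the subsheaf defined by $\mathcal W_0$ is closed under all products. It contains the generators, hence is everything.\qed

\section{Global Sections and Jets}\label{sec3}

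\subsection{Jet Differentials}

Let $F_k\Och$ be spanned by the monomials containing at most $k$ factors $a_{-l}$. By (\ref{frame}) this filtration is independent of the frame. It is stable under changes of the coordinate $z$, and (\ref{wind}) preserves it. We give $V$, $M$ and $\V$ the induced filtrations.

Let $\cJ\subset F_0\Och$ be the commutative subalgebra given locally by $\cO_X[j_{-1},j_{-2},\dots]$. Then
\begin{equation}\label{graded}
\gr\Och(U)=\cJ(U)\otimes\C[\bar a_{-k}]\otimes\textstyle\bigwedge[\psi_{-k},\phi_{1-k}],
\end{equation}
where $\bar a$ is the symbol of $a$. The first two factors are central, and the fermions keep their operator product. Both $\bar a$ and $\psi$ transform like $\xi$.

The scheme $J=\Spec_X\cJ$ is the space of logarithmic jets. Let $J^\circ\subset J$ be the open set on which some $j_{-k}$ is non-zero. Let $A=H^0(X,\cJ)\subset V$, and let $A_+$ be its ideal of positive weight.

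\begin{lemma}\label{ample}
\begin{enumerate}
\item Let $\beta\in J^\circ$ lie over a point of $U$, and let $v\in\Och(U)$. There is $s\in A_+$ with $s(\beta)\neq0$ and $v_{(-1)}s\in V$.
\item $J^\circ$ is isomorphic to the complement of the zero locus of $A_+$ in $\Spec A$. On this open set the $A$-module $\gr V$ defines the sheaf $\gr\Och$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Let $\cJ^m_w$ be the part of weight $w$ of $\cO_X[j_{-1},\dots,j_{-m}]$. It is a vector bundle, filtered by line bundles $\Omega^k$ with $k\geq w/m$. Hence, for fixed $m$ and a fixed divisor $E$, the bundle $\cJ^m_w(-E)$ is globally generated and has no $H^1$ when $w$ is large.

Choose $m$ with $j_{-m}(\beta)\neq0$. Near a point of $X\setminus U$, write $v$ as a sum of monomials with rational coefficients. For a section $s$ of $\cJ^m_w$, the only annihilation modes acting non-trivially on $s$ are the derivations $a_0,\dots,a_m$. So $v_{(-1)}s$ involves derivatives of $s$ and of the coefficients of $v$ only up to an order depending on $m$ and $v$. It is therefore regular if $s$ vanishes on a sufficiently large divisor $E$ supported on $X\setminus U$, and $E$ does not depend on $w$. For $w$ a large multiple of $m$, global generation gives such an $s$ with $s(\beta)\neq0$. This proves (1).

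If $s\in A_+$ vanishes over a point $p\in X$, then $\{s\neq0\}$ is a principal open subset of the affine scheme $J|_{X\setminus p}$. It is thus equal to $\Spec A_s$. By the vanishing of $H^1(\cJ^m_w(-p-p'))$, every homogeneous element of $A_+$ has a power which is a sum of two such elements. Together with (1), this proves the first assertion of (2). The second follows from $\gr V\subset H^0(X,\gr\Och)$ and (1), since $v_{(-1)}s$ has symbol $s\bar v$.\qed

\subsection{Hurwitz Spaces}

From now on $\pi:H\to S$ denotes the scheme of maps in Theorem \ref{thm1} or \ref{thm2} over the chart $S$. Let $f$ be the universal map, and let $N$ be the vector bundle on $H$ with fibres $H^1(\Sigma,f^*\cT)$. Its rank $c$ is locally constant.

\begin{lemma}\label{hurwitz}
$H$ is smooth, and $\pi$ is finite and unramified. The map $\nu\mapsto df(\nu)$ identifies the normal bundle of $\pi$ with $N$.
\end{lemma}

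\noindent{\it Proof:} The degree of $f$ is bounded by the Riemann--Hurwitz formula, so $H$ is of finite type. On a fixed curve, the deformations of $f$ are given by $H^0(f^*\cT)=0$, and the obstructions lie in $H^1(f^*\cT)$. The map $df:T_\Sigma\to f^*\cT$, with $T_\Sigma$ replaced by $T_\Sigma(-\sum x_i)$ in case (II), is generically bijective. So it is surjective on $H^1$. This proves everything except properness.

For properness, let $S$ be replaced by a smooth curve, and consider a rational map $\cC\dashrightarrow X$ which is a point of $H$ away from one fibre. It is a morphism if $X$ has positive genus. If $X=\mathbb P^1$, the fibres over three cusps would all pass through a point of indeterminacy. They have no common component, and they are supported on the sections $x_i$ and the special fibre. At most two of these curves pass through any point. Hence the map is a morphism in this case too.\qed

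\medskip
Let $B_1=A$ in case (I). In case (II) let $B_i=\C[u_0^{\pm1},u_{-1},\dots]$, the algebra of functions on the arcs $t=z^{e_i}u(z)$. Then $\gr M$ is a module over $B=\cO(S)\otimes\bigotimes B_i$, and the modes of $A$ act through $B$. Let $\mathcal A\subset\mathcal V$ be the bundle of $A$, and let $R$ be the quotient of $B$ by the ideal generated by $\Gamma(\cC^\circ,\mathcal A\otimes\omega)$.

\begin{lemma}\label{spec}
We have $\Spec R=Z\sqcup H$, where $Z$ is supported on the locus at which all modes of $A_+$ vanish. In case (II), $Z$ is empty.
\end{lemma}

\noindent{\it Proof:} By the residue theorem, the Laurent series over $R$ attached to a section of $\mathcal A$ are the expansions of a unique function on $\cC^\circ_R$. We obtain a homomorphism $\sigma:\mathcal A\to\cO_{\cC^\circ_R}$ of algebras with connection. In case (I) it extends over $x_1$.

On each geometric fibre, $\sigma(\mathcal A_+)$ generates an ideal stable under differentiation. This ideal is zero or the whole ring. In case (II) it is never zero, because the arcs are non-constant. Over the open set where it is non-zero, Lemma \ref{ample}(2) turns $\sigma$ into a map $f:\cC^\circ\to X$. Its expansions at the $x_i$ are the given arcs, so it extends to $\cC$. In case (II), the relation $Tq=qj$ shows that $f$ cannot meet a cusp on $\cC^\circ$ without being constant. Thus $f$ is a point of $H$.

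Conversely, the expansions of a family of maps in $H$ give a point of $\Spec R$. The two constructions are inverse to each other. So $H$ is the open subscheme above. It is also closed, being finite over $S$.\qed

\subsection{Graded Coinvariants}

Let $\bar\V$ be the coinvariants of $\gr M$ for the vertex algebra $\gr V$. It is an $R$-module. Since $\cC^\circ$ is affine, it maps onto $\gr\V$.

\begin{prop}\label{upper}
$\bar\V|_H$ is a quotient of $\det N\otimes\Sym N$, graded by the symmetric degree. The symbol of $L[\nu]$ acts as multiplication by $df(\nu)\in N$. The class of $G[\nu_1]\cdots G[\nu_k]\one$ is the image of $df(\nu_1)\wedge\dots\wedge df(\nu_k)$ if $k=c$, and is zero otherwise.
\end{prop}

\noindent{\it Proof:} Let $K$ be the $\cO(H)$-module of tuples of formal Laurent sections of $f^*\cT$ at the $x_i$. Let $K_+$ consist of the regular ones, and let $O=\Gamma(\cC^\circ_H,f^*\cT)$. By (\ref{graded}), together with Lemma \ref{ample}(2) in case (I) and (\ref{wind}) in case (II),
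\[
\gr M\otimes_B\cO(H)=\Sym(K/K_+)\otimes\mathbb F .
\]
Here $\mathbb F$ is the fermionic Fock module of $K$ and its residue dual, whose vacuum is killed by $K_+$ and $K_+^\perp$.

Consider the elements of $\gr V$ which are locally of the form $s\bar a$ with $s\in\cJ$. They form a space stable under coordinate changes, and the corresponding global operators act as $\bar a[\kappa]$ with $\kappa\in O$. The jet of $f$ at every point of $\cC^\circ_H$ lies in $J^\circ$. By Lemma \ref{ample}(1), these $\kappa$ generate $f^*\cT$ at every such point. They form an $\cO(\cC^\circ)$-module and $\cC^\circ_H$ is affine, so they span $O$ over $\cO(H)$. The same argument for $s\psi$ and $s\phi$ gives the operators $\psi[O]$ and $\phi[O^\perp]$.

Choose a splitting $K=K_+\oplus O\oplus N$. The quotient of $\Sym(K/K_+)$ by $O$ is $\Sym N$. Moreover
\[
\mathbb F=\textstyle\bigwedge K_+^*\otimes\bigwedge O\otimes\bigwedge N,\qquad O^\perp=K_+^*\oplus N^*,
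\]
where $K_+^*$ is the continuous dual. The spaces $K_+^*$ and $O$ act by multiplication, and $N^*$ acts by contraction. So the quotient of $\mathbb F$ is $\det N$. The remaining assertions follow from $\bar L=\bar aj$ and $G=\psi j$, because $j$ acts as $f^*\alpha$.\qed

\section{Period Operators and the Fundamental Class}\label{sec4}

\subsection{Period Operators}

A form $\alpha\in H^0(X,\Omega)=M_2(\Gamma)$ defines a primary element $j_\alpha\in A$ of weight one. Its zero mode kills the generators in (\ref{ope}), so it vanishes on $V$. Let $h=(h_i)$ be a tuple of Laurent series whose differentials are the expansions of one form in $\Gamma(\cC^\circ,\omega)$. The commutator formula reads
\[
\big[j_\alpha[h],v[h']\big]=\sum_{k\geq1}\frac1{k!}(j_{\alpha(k)}v)[h'\,\partial^kh].
\]
The right side is the bracket of the two sections, which is independent of coordinates, and it depends on $h$ only through $dh$. Hence $j_\alpha[h]$ normalizes $\fL$ and acts on $\V$. We call it a \emph{period operator}.

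The period operators commute and preserve the filtration. They depend only on the class of $h$ modulo $\cO(\cC^\circ)$, which is a class in the relative compactly supported de Rham cohomology $H^1_c(\cC^\circ/S)$. On $\bar\V$ they act through $R$. As a function on $\Spec R$, the operator $j_\alpha[h]$ vanishes at the points of $Z$. Its value at $f\in H$ is the period
\begin{equation}\label{period}
\sum_i\Res_{x_i}h_i\,f^*\alpha .
\end{equation}

These periods determine the logarithmic forms $f^*\alpha$, which are non-zero for $\alpha\neq0$. They also determine $f$. If $X=\mathbb P^1$, this holds because $\Omega$ is very ample. Otherwise two maps with the same periods differ by a translation of the Jacobian of $X$. In case (II) the translation is trivial because the maps agree at $x_1$. In case (I) it induces an automorphism of $X$ acting trivially on $H^1(X)$, so it is trivial again.

After an \'etale base change we may assume that $H$ is a disjoint union of connected closed subvarieties $H_k\subset S$. The sets $Z$ and $H_k$ have disjoint closed images in the spectrum of the symmetric algebra on the period operators. Choose polynomials $P_k$ in these operators, with coefficients in $\cO(S)$, equal to $1$ on $H_k$ and to $0$ on the other sets. The elements $P_k(1-P_k)$ and $P_kP_l$, for $k\neq l$, are nilpotent in $R$. They are therefore locally nilpotent on $\V$, and we obtain
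\begin{equation}\label{split}
\V=\V^0\oplus\bigoplus_k\V_k .
\end{equation}
Here $\V_k$ is the generalized eigenspace of $P_k$ for the eigenvalue $1$. The decomposition is canonical and compatible with the filtration. The module $\gr\V_k$ is the image of $\bar\V|_{H_k}$, and $\gr\V^0$ is the image of $\bar\V|_Z$. In particular $\V^0=0$ in case (II).

An operator $\Delta$ with $[[\Delta,P],P]=0$ preserves the generalized eigenspaces of $P$. The commutators of $j_\alpha[h]$ with $\nabla_\theta$ and $d$ are modes of $j_\alpha$ and of the odd field attached to $\alpha$. These commute with all period operators. So $\nabla_\theta$ and $d$ preserve (\ref{split}).

\subsection{The Fundamental Class}

Let $s_i$ be local coordinates on $S$, and let $\nu_i$ correspond to $\partial/\partial s_i$ as in (\ref{conn}). For an ordered set of indices $I=(i_1,\dots,i_m)$, put $\Theta_I=G[\nu_{i_1}]\cdots G[\nu_{i_m}]\one$. The form
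\[
\Theta=\sum_{i_1<\dots<i_m}\Theta_I\,ds_I\in\V\otimes\Omega^\bullet_S
\]
is the usual measure of topological string theory. It is independent of the lifts, since $G[\nu]\in\fL$ for a global vertical field $\nu$.

Locally choose the coordinates so that $H_k=\{s_1=\dots=s_c=0\}$. The direct image of $\cO_{H_k}$ is the simple $\cD_S$-module
\[
\delta_k=\cD_S\Big/\Big(\sum_{i\leq c}\cD_Ss_i+\sum_{i>c}\cD_S\partial_i\Big).
\]
The fundamental class $[H_k]\in\delta_k\otimes\Omega_S^c$ is its generator times $ds_1\cdots ds_c$.

\begin{prop}\label{onto}
There is a unique $\cD_S$-linear map $\delta_k\to\V_k$ sending $[H_k]$ to the $\V_k$-component of $\Theta$. It is surjective.
\end{prop}

\noindent{\it Proof:} We work in $\V_k$. By Proposition \ref{upper}, every $\Theta_I$ with increasing indices vanishes, except possibly $\varepsilon=\Theta_{1,\dots,c}$. Moreover $s_i\varepsilon=0$ for $i\leq c$.

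We have $d\one=0$, $[d,G[\nu]]=L[\nu]$ and $[L[\nu],G[\nu']]=-G[[\nu,\nu']]$. For $I=(i_0,\dots,i_c)$ these relations give
\[
\sum_l(-1)^l\nabla_{i_l}\Theta_{I\setminus i_l}=-d\Theta_I+\sum_{m<l}(-1)^{l+m}G[\kappa_{i_li_m}]\,\Theta_{I\setminus\{i_m,i_l\}},
\]
where $\kappa_{ii'}=\partial_i\nu_{i'}-\partial_{i'}\nu_i+[\nu_i,\nu_{i'}]$. This is the expansion of the bracket of two lifts, a global vertical field. So the right side vanishes in $\V_k$. Taking $I=(i,1,\dots,c)$ with $i>c$, we get $\nabla_i\varepsilon=0$. This defines the map locally, and the local maps glue by uniqueness.

By Proposition \ref{upper} and Lemma \ref{hurwitz}, $\gr\V_k$ is generated from $\varepsilon$ by $\cO(S)$ and the symbols of the $\nabla_\theta$. Hence the map is surjective.\qed

\section{Construction of Conformal Blocks}\label{sec5}

As $\delta_k$ is simple, Theorems \ref{thm1} and \ref{thm2} follow from (\ref{split}), Proposition \ref{onto} and the next statement.

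\begin{prop}\label{nonzero}
$\V_k\neq0$ for every $k$.
\end{prop}

We will remove finitely many points from $Y$, compute with free fields on the complement, and integrate over the preimages of the removed points. Fix $f_0\in H_k$. We may replace $S$ by \'etale neighbourhoods of $f_0$.

\subsection{Auxiliary Points}

Choose an affine open set $U\subset Y$ with an \'etale function $y:U\to\mathbb A^1$. We require $U$ to contain the branch values of $f_0$ in $Y$, and also $f_0(x_1)$ in case (I). We may assume that $f^{-1}(Y\setminus U)$ consists of disjoint reduced sections $x_{n+1},\dots,x_{n+\ell}$ over $H_k$, mapping to points $p_{n+1},\dots,p_{n+\ell}$.

These sections embed $H_k$ in the $\ell$-th fibre power of $\cC$ over $S$, with image $H'$. After shrinking, let $S'$ be an affine neighbourhood of $H'$ on which all $n+\ell$ points are distinct. Let $\zeta$ be a relative \'etale coordinate on $\cC$ near the new points. For $i>n$ put $w_i=\zeta(x_i)\in\cO(S')$ and $z_i=\zeta-w_i$. Let $\cC'^\circ\to S'$ be the family with all $n+\ell$ points removed. The codimension of $H'$ in $S'$ is $c+\ell$.

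Let $W=\Och(U)$. For $i>n$ put $M'_i=M_{p_i,1}$. For $i\leq n$ put $M'_i=W$ in case (I) and $M'_i=M_i$ in case (II). Set $M'=\cO(S')\otimes\bigotimes M'_i$.

By Lemma \ref{indep} we may define the winding modules by parameters $t$ with $y=y_i+t^{r_i}$, where $y_i\in\C$ and $r_i\neq0$. Then each $M'_i$ is the space $\Och(U_i)$ for a curve $U_i$ with an \'etale coordinate $v$. For a winding module of index $e$, take $U_i=\mathbb G_m$, $v=u^{r_i}$ and $k_i=er_i$. For the module $W$, take $U_i=U$, $v=y$ and $k_i=y_i=0$. In all cases
\begin{equation}\label{linear}
\begin{aligned}
y(z)&=y_i+z^{k_i}v(z),&\quad\phi^y(z)&=z^{k_i}\phi^v(z),\\
\psi^y(z)&=z^{-k_i}\psi^v(z),&a^y(z)&=z^{-k_i}a^v(z).
\end{aligned}
\end{equation}
The last formula follows from the third by applying $d$.

Let $B'$ be the algebra of functions on the product of $S'$ with the arc spaces of the $U_i$. Then $F_0M'$ is the tensor product of $B'$ with the fermionic Fock spaces.

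\subsection{Free Fields}

Let $\mathfrak h$ be spanned by the operators
\[
y[\mu],\quad\phi^y[\mu],\quad a^y[h],\quad\psi^y[h],\qquad\mu\in\Gamma(\cC'^\circ,\omega),\ h\in\cO(\cC'^\circ).
\]
They supercommute by the residue theorem. Let $Z'\subset\Spec B'$ be defined by the functions $y[\mu]$. Its points are the tuples of arcs for which the series $y(z_i)$ come from one function on $\cC'^\circ$.

The natural map $H'\to Z'$ is a closed immersion. It is also formally \'etale. Indeed, suppose that a function on $\cC'^\circ$ lifts to a map to $U$ modulo a nilpotent ideal. Since $y$ is \'etale, this lift extends uniquely. By uniqueness the extension agrees with the given arcs, so it defines a point of $H'$. We will see below that $Z'$ is of finite type. Hence $H'$ is open and closed in $Z'$.

\begin{lemma}\label{free}
There is $m\in F_0M$ such that $\varphi\cdot(m\otimes\eta^{\otimes\ell})\notin\mathfrak hM'$ for every $\varphi\in B'$ with $\varphi(f_0)\neq0$.
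\end{lemma}

\noindent{\it Proof:} Put
\[
K=\bigoplus_i\cO(S')((z_i)),\qquad K_+=\bigoplus_iz_i^{k_i}\cO(S')[[z_i]],\qquad O=\cO(\cC'^\circ).
\]
At $f_0$, the vector field $\partial_y$ identifies $\cO(-\sum k_ix_i)$ with $f_0^*\cT(-\sum_{i>n}x_i)$. This bundle has negative degree and $h^1=c+\ell$. After shrinking we can therefore write $K=K_+\oplus O\oplus C$, with $C$ free of rank $c+\ell$.

By (\ref{linear}), $M'/\mathfrak hM'$ is the tensor product of a bosonic and a fermionic quotient. The bosonic part of $M'$ is freely generated from $B'$ by the operators $a^y[\kappa]$ with $\kappa\in O\oplus C$. Dividing by $a^y[O]$ leaves $B'\otimes\Sym C$.

Next we use $\Gamma(\cC'^\circ,\omega)=K_+^*\oplus C^*$. The scheme $\Spec B'$ is \'etale over the affine space $(y_i)+K_+$. The equations $y[K_+^*]$ define a section of this affine space over $S'$, so they cut out a scheme $\tilde S$ which is \'etale over $S'$. Let $a_l$ be a basis of $C$. The dual basis of $C^*$ acts on $\cO(\tilde S)[a_l]$ by operators $t_l-\partial/\partial a_l$, where the $t_l\in\cO(\tilde S)$ define $Z'$. Identifying $a_l^k/k!$ with $t_l^{-k-1}$, we find that the bosonic quotient is the local cohomology module
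\[
H^{c+\ell}_{Z'}(\cO_{\tilde S}),
\]
and that $\varphi\in B'$ maps to $[\varphi/t_1\cdots t_{c+\ell}]$. Near $f_0$ the scheme $Z'=H'$ is smooth of codimension $c+\ell$. So this class is non-zero at $f_0$ whenever $\varphi(f_0)\neq0$.

The fermionic quotient is a line bundle on $S'$, as in Proposition \ref{upper}. Fix non-zero vectors in the Fock spaces at all points other than $x_1$. A global section with a pole of high order at $x_1$ can have any prescribed Laurent polynomials as its initial terms at the other points. So modulo $\mathfrak h$, every fermionic mode at those points can be moved to $x_1$. The Fock spaces are irreducible, hence a suitable vector $m_1$ at $x_1$ gives a generator of the line bundle at $f_0$.

We apply this to the vectors $1$ for $1<i\leq n$ and $\psi^v$ for $i>n$. Note that $\eta=r_iv\psi^v$ is a unit times $\psi^v$. In case (II) we take $m=m_1\otimes1\otimes\dots\otimes1$. In case (I) we take $m=sm_1\in V$, where $s$ is given by Lemma \ref{ample}(1) for the jet of $f_0$ at $x_1$.\qed

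\medskip
Let $Q$ be the quotient of $M'$ by the images of the $y[\mu]$. Let $\cP$ be the commutative algebra generated by $\cO(S')$ and all modes of the functions on the $U_i$. It acts on $Q$. For $x\in Q$, put $\cP_x=\cP/\mathrm{Ann}(x)$. The annihilation modes lower the filtration, so they generate a nilpotent ideal of $\cP_x$. The quotient by this ideal is a quotient of $\cO(Z')$.

Choose $\epsilon\in\cP$ lifting the idempotent of $H'$ in $\cO(Z')$. Then $Q=Q_0\oplus Q_1$, where $Q_0$ and $Q_1$ are the generalized eigenspaces of $\epsilon$ for $0$ and $1$. The commutators of $\mathfrak h$ with $\cP$ commute with $\cP$, so $\mathfrak h$ preserves both summands. Let $\cN=Q_1/\mathfrak hQ_1$, a direct summand of $M'/\mathfrak hM'$.

\begin{lemma}\label{ward}
The projection $M'\to\cN$ factors through the coinvariants of $W$.
\end{lemma}

\noindent{\it Proof:} By Lemma \ref{gen}, it suffices to show that $h[\mu]$ kills $Q_1$ for $h\in\cO(U)$ and $\mu\in\Gamma(\cC'^\circ,\omega)$. Let $x\in Q_1$. The fields give ring homomorphisms $\cO(U)\to\cP_x((z_i))$. By the definition of $Q$, the images of $y$ are the expansions of one function on $\cC'^\circ_{\cP_x}$.

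Modulo a nilpotent ideal, $\Spec\cP_x$ maps to $H'$. There this function lifts to a map to $U$ with the given expansions. Since $y$ is \'etale, the lift extends to $\tilde f:\cC'^\circ_{\cP_x}\to U$, still with the given expansions. Thus $h[\mu]=\sum_i\Res_{x_i}(h\circ\tilde f)\mu=0$ in $\cP_x$.\qed

\subsection{Integration over the Auxiliary Points}

\noindent{\it Proof of Proposition \ref{nonzero}:} For $i>n$ let $\nabla_i=\partial/\partial w_i+T_i$, where $T_i$ is the operator $T$ on $M'_i$. The commutator of $\nabla_i$ with $v[h]\in\mathfrak h$ is $v[\partial h/\partial w_i]$, the derivative being taken at a fixed point of $\cC$. Its commutators with $\cP$ commute with $\cP$. Hence the $\nabla_i$ act on $\cN$, and they commute with each other. Define
\[
\Phi:M\longrightarrow\cN\Big/\sum_{i>n}\nabla_i\cN,\qquad\Phi(m)=[m\otimes\eta^{\otimes\ell}].
\]

We first show that $\Phi$ factors through $\V$. Near $x_i$ with $i>n$, an element of $\fL$ is a sum of terms $v\otimes h\,d\zeta$, where $v\in V$ and $h$ is a regular function on an open subset of $\cC$. Such a term sends $\eta$ to
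\[
\sum_{k\geq0}\frac{\partial_{w_i}^kh(x_i)}{k!}\,v_{(k)}\eta\equiv h(x_i)\sum_{k\geq0}\frac{(-T_i)^k}{k!}\,v_{(k)}\eta\pmod{\nabla_i}.
\]
The right side is zero by Lemma \ref{screen}, since $p_i\in Y$. By Lemma \ref{ward}, the action at all $n+\ell$ points is zero in $\cN$. So the action at $x_1,\dots,x_n$ is killed by $\Phi$.

Next choose $b_i\in\cO(S)$ with $w_i=b_i$ on $H'$. The operators $w_i-b_i$ are locally nilpotent on $\cN$, and together with the $\nabla_i$ they generate a Weyl algebra. Kashiwara's lemma \cite[\S1.6]{HTT} gives
\[
\cN=\C[\nabla_{n+1},\dots,\nabla_{n+\ell}]\otimes\cN_0,\qquad\cN_0=\bigcap_i\ker(w_i-b_i).
\]
In particular $\cN_0$ injects into the target of $\Phi$. The image of $F_0M'$ in $Q_1$ is a module over $\cO(H')$, so its image in $\cN$ lies in $\cN_0$.

Let $m$ be as in Lemma \ref{free}, and let $\varphi\in B$ lift the idempotent of $H_k$ in $R$. The class of $\varphi m$ lies in $\V_k$. The image of $\varphi m\otimes\eta^{\otimes\ell}$ in $\cN$ is the class of $\epsilon\varphi\cdot(m\otimes\eta^{\otimes\ell})$ in $M'/\mathfrak hM'$, which is non-zero by Lemma \ref{free}. Hence $\Phi(\varphi m)\neq0$, and $\V_k\neq0$.\qed

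\medskip
This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{Hecke Operators}\label{sec6}

\noindent{\it Proof of Corollary \ref{cor1}:} The module $\delta_k$ has a non-zero section killed by the maximal ideal of a point only if $H_k$ is that point, and these sections then form a line. By Lemma \ref{hurwitz} and the Riemann--Roch theorem, $\dim H_k$ is the degree of the ramification divisor of $f$ over $Y$. So $E(\Lambda)$ has one basis vector for each unramified covering $\Lambda\backslash\HH\to\Gamma\backslash\HH$. Such a covering is induced by an element $\gamma\in PSL(2,\mathbb R)$ with $\gamma\Lambda\gamma^{-1}\subset\Gamma$, unique up to left multiplication by $\Gamma$. It pulls $F\,d\tau$ back to $(F|_2\gamma)\,d\tau$. Now (1) follows from (\ref{period}).

Let $\mathrm{Comm}(\Gamma)$ be the commensurator of $\Gamma$. If $\Gamma\gamma$ and $\Gamma\gamma'$ both occur in (1), then $\gamma'\gamma^{-1}\in\mathrm{Comm}(\Gamma)$. Conversely, any finitely many cosets $\Gamma\gamma_i\subset\mathrm{Comm}(\Gamma)$ occur for $\Lambda=\bigcap\gamma_i^{-1}\Gamma\gamma_i$. Therefore
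\[
\sup_\Lambda\dim E(\Lambda)=[\mathrm{Comm}(\Gamma):\Gamma].
\]
By Margulis's theorem \cite[Chapter IX]{M}, this index is infinite exactly when $\Gamma$ is arithmetic. This proves (2).\qed

\medskip
Let $\Gamma\gamma\Gamma=\bigsqcup\Gamma\gamma_i$ be a double coset in the commensurator, and take $\Lambda=\bigcap\gamma_i^{-1}\Gamma\gamma_i$. The Hecke operator of this double coset sends $F$ to $\sum F|_2\gamma_i$. Summing the eigenvalues in Corollary \ref{cor1}(1), we obtain the following.

\begin{cor}
For $F\in M_2(\Gamma)$, the periods of $F|[\Gamma\gamma\Gamma]_2$ on $\Lambda\backslash\HH$ are the traces of the period operators of $F$ on the subspace of $E(\Lambda)$ spanned by the vectors indexed by the $\Gamma\gamma_i$.
\end{cor}

Finally, let $\Gamma$ be the image of $\Gamma(2)$, so that $Y=\mathbb P^1\setminus\{0,1,\infty\}$. Belyi's theorem \cite{Be} says that a curve is defined over $\overline{\mathbb Q}$ if and only if the complement of some finite subset is a finite unramified covering of $Y$. Theorem \ref{thm2} restates this in terms of one vertex algebra.

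\begin{cor}
A smooth projective complex curve $\Sigma$ is defined over $\overline{\mathbb Q}$ if and only if, for some marked points $x_i$ and some modules $M_{p_i,e_i}$ at the cusps, the sheaf of coinvariants of $\Och(\HH,\Gamma(2))$ has a non-zero local section supported at $(\Sigma,x_1,\dots,x_n)$.
\end{cor}

\begin{thebibliography}{MSV}

\bibitem[AEL]{AEL} T. Arakawa, J. van Ekeren, H. Li, Modular invariance of characters of quasi-lisse vertex algebras, arXiv:2605.29921.

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[Be]{Be} G. V. Belyi, On Galois extensions of a maximal cyclotomic field, Math. USSR Izv. 14 (1980), 247--256.

\bibitem[B]{B} L. Borisov, Vertex algebras and mirror symmetry, Comm. Math. Phys. 215 (2001), 517--557.

\bibitem[D]{D} X. Dai, Chiral de Rham complex on the upper half plane and modular forms, arXiv:2011.07696.

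\bibitem[DS]{DS} X. Dai, B. Song, Simple vertex algebras arising from congruence subgroups, arXiv:2211.10090.

\bibitem[DGT]{DGT} C. Damiolini, A. Gibney, N. Tarasca, Conformal blocks from vertex algebras and their connections on $\overline{\mathcal M}_{g,n}$, arXiv:1901.06981.

\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, AMS, 2004.

\bibitem[FL]{FL} E. Frenkel, A. Losev, Mirror symmetry in two steps: A-I-B, arXiv:hep-th/0505131.

\bibitem[FLN]{FLN} E. Frenkel, A. Losev, N. Nekrasov, Instantons beyond topological theory II, arXiv:0803.3302.

\bibitem[GG]{GG} M. Green, P. Griffiths, Two applications of algebraic geometry to entire holomorphic mappings, in \emph{The Chern Symposium 1979}, Springer, 1980, 41--74.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

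\bibitem[KV]{KV} M. Kapranov, E. Vasserot, Vertex algebras and the formal loop space, Publ. Math. IH\'ES 100 (2004), 209--269.

\bibitem[K]{K} A. Kapustin, Chiral de Rham complex and the half-twisted sigma-model, arXiv:hep-th/0504074.

\bibitem[LS]{LS} A. Linshaw, B. Song, The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II, arXiv:2109.08338.

\bibitem[MS]{MS} F. Malikov, V. Schechtman, Chiral de Rham complex II, arXiv:math/9901065.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[M]{M} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[SYZ]{SYZ} P. Shan, W. Yan, Y. Zhu, Elliptic coinvariants of quasi-lisse vertex operator algebras, arXiv:2611.36266.

\bibitem[S]{S} B. Song, The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds, arXiv:1809.10320.

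\bibitem[SX]{SX} B. Song, W. Xie, The global sections of chiral de Rham complexes on closed complex curves, arXiv:2501.08743.

\bibitem[W]{W} E. Witten, Two-dimensional models with $(0,2)$ supersymmetry: perturbative aspects, Adv. Theor. Math. Phys. 11 (2007), 1--63.

\end{thebibliography}

\end{document}
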